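\documentclass[preprint,aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Standing waves in binary mixture convection: a connected branch from
onset to a Shilnikov cycle between the stationary roll states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Standing waves (SWs) in a mixture with negative Soret coupling between no-slip,
impermeable plates are analyzed without mode truncation and without numerics.
For every Prandtl number, sufficiently narrow rolls, and sufficiently small Lewis
number we prove that a connected branch of SWs extends from the oscillatory
threshold to a heteroclinic cycle between two unstable states of stationary
convection. These states are saddle-foci with index between $1/2$ and $1$.
The branch crosses infinitely many parameter windows in which the return map
approaches the quadratic map. There the SWs gain stability at a saddle-node,
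lose their mirror-timeshift symmetry, and period-double, and chaotic SWs appear.
The main tool is a Lyapunov function that is valid between flow reversals.
\end{abstract}

\maketitle

A pure fluid heated from below starts to convect in steady rolls. In a mixture
the temperature gradient also builds up a concentration gradient through the
Soret effect. For negative separation ratio $\psi$ this stratification acts on
the rolls like a spring, and the flow can reverse periodically as a standing
wave (SW). But the flow mixes the fluid and thereby weakens the spring, which
diffusion restores only slowly. This delayed feedback decides how the
oscillations end.

Matura, Jung, and L\"ucke \cite{MJL} followed the SWs numerically for realistic
plates. They saw them become stable at a saddle-node, lose their
mirror-timeshift symmetry (MTS), and period-double into chaos. They asked, there
and in Ref.~\cite{JML}, whether heteroclinic orbits between the two unstable
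states of stationary overturning convection (SOC) organize this behavior. Work on
thermosolutal convection with stress-free plates at fixed concentration suggests
so. Near a double zero eigenvalue the oscillations end on a heteroclinic cycle,
though without chaos \cite{KP}. Farther away, simulations show chaos that was
attributed to Shilnikov's mechanism \cite{KMTW}. For narrow rolls Proctor and
Weiss, Rucklidge, and Knobloch {\em et al.}\ \cite{narrow} derived asymptotically
exact third-order models and located Shilnikov cycles in them numerically. Chaos
has been proved for other field equations, for instance with computer assistance
for Kolmogorov flow \cite{proofs}. We know of no proof that a convective branch
born at onset reaches a Shilnikov cycle.

Here we give such a proof for the field equations and boundary conditions of
Ref.~\cite{MJL}, and we derive the sequence of bifurcations from it. We borrow
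the narrow-roll limit from Ref.~\cite{narrow}. With impermeable plates it leaves
infinitely many coupled modes, which we control by a Lyapunov function and
explicit inequalities.

Let $L$, $\sigma$, and $R$ be the Lewis, Prandtl, and Rayleigh numbers. With
temperature $\delta T=R(\theta-z)$, concentration
$\delta C=\psi R(\theta+\zeta-z)$, and solenoidal velocity ${\bf u}=(u,w)$ the
Oberbeck-Boussinesq equations read
\begin{equation}\label{OB}
\begin{aligned}
\sigma^{-1}(\partial_t+{\bf u}\cdot\nabla){\bf u}
 &=-\nabla p+\nabla^2{\bf u}+R[(1+\psi)\theta+\psi\zeta]\,{\bf e}_z,\\
(\partial_t+{\bf u}\cdot\nabla)\theta&=w+\nabla^2\theta,\qquad
(\partial_t+{\bf u}\cdot\nabla)\zeta=L\nabla^2\zeta-\nabla^2\theta .
\end{aligned}
\end{equation}
At $z=\pm1/2$ we have ${\bf u}=0$ and $\theta=\partial_z\zeta=0$. Constants in
$\zeta$ affect only the pressure and are factored out. The lateral period is
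$2\pi/k$. The phase is pinned by mirror symmetry about $x=0$, and stability
always refers to perturbations with this symmetry. We write $U$ for the state,
$\av{\cdot}$ for the spatial mean, and $C$ for constants. Equations (\ref{OB})
commute with the reflection $S$ that sends $z\to-z$ and reverses the signs of
$w,\theta,\zeta$. An SW of period $2T$ has the MTS if $U(t+T)=SU(t)$.

We replace $R$ and $\psi$ by two scaled parameters $\mu$ and $\nu$. Let $R_0(k)$
be the threshold of the pure fluid and $({\bf u}_c,\theta_c)$ its marginal mode,
with $w_c=\sqrt2f(z)\cos kx$ and $\int f^2dz=1$. Let $D=-\nabla^2$ with Neumann
conditions, acting on functions of zero lateral mean. Put
$q_j=(k^2D^{-1})^jw_c$, $c_j=\av{w_cq_j}$, and
${\cal N}=\av{|{\bf u}_c|^2}/\sigma+R_0\av{\theta_c^2}$. Then set
\begin{equation}\label{par}
\begin{aligned}
R\psi&=-L^2{\cal N}s,& s&=k^4/c_2+\pi^2k^2\mu,\\
R(1+\psi)&=R_0+L{\cal N}m/\av{w_c\theta_c},\qquad& m&=(c_1s-\pi^4\nu)/k^2 .
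\end{aligned}
\end{equation}
For large $k$ and small $L$ this means $R\simeq R_0$ and
$\psi\simeq-(1+1/\sigma)L^2$.

{\bf Theorem.} {\em Let $\sigma>0$. For all sufficiently large $k$ there is an
$L_0(k)>0$ such that for $0<L<L_0(k)$ Eqs.~(\ref{OB}) have the following
properties on the parameter line $\nu=3/2$.}

({\em i}) {\em A connected set ${\cal C}$ of SWs with MTS leaves the conductive
state in a forward Hopf bifurcation and reaches arbitrarily long periods. Every
sequence in ${\cal C}$ with diverging period has a subsequence that converges, at
some $\mu_h\in(0,1)$, to a heteroclinic cycle between two SOC states $U_+$ and
$U_-=SU_+$.}

({\em ii}) {\em At $\mu_h$ these states have a single unstable eigenvalue
$\alpha$. Their leading stable eigenvalues are $-\rho\pm i\omega$ with $\omega>0$
and $\alpha/2<\rho<\alpha$.}

({\em iii}) {\em Infinitely many parameter windows accumulate at $\mu_h$ from
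alternating sides. The rescaled half-period return map of the $n$th window tends
to the family $X\mapsto P-X^2$ as $n\to\infty$, and its fixed points lie on
${\cal C}$. Given any number of period doublings, all sufficiently late windows
contain, in this order, a saddle-node that creates a stable SW, the breaking of
its MTS, that number of doublings of stable SWs, a stable period-3 SW, and a
horseshoe.}

({\em iv}) {\em Infinitely many windows with these bifurcations also occur when
$\psi$ is fixed at its value at $\mu_h$ and $R$ alone is varied.}

The proof starts with the shape of narrow rolls. The threshold $R_0$ is the
minimum, over normalized $f$ with $f=f'=0$ at the plates, of
\[
\frac{k^4+2k^2\|f'\|_2^2+\|f''\|_2^2}{\int f\,k^2(k^2-\partial_z^2)^{-1}f\,dz},
\]
where the inverse has Dirichlet conditions. The denominator lies between
$1-\|f'\|_2^2/k^2$ and $(1+\pi^2/k^2)^{-1}$. Trial functions that are $H^1$-close
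to $f_\infty=\sqrt2\cos\pi z$ give $R_0\le k^4+[3\pi^2+o(1)]k^2$. Every minimizer
therefore obeys $2\|f'\|_2^2+\|f''\|_2^2/k^2\le2\pi^2+o(1)$ and is $H^1$-close to
$\pm f_\infty$. Hence the marginal mode is unique up to sign and even in $z$. We
may take $f\to f_\infty$, and ${\bf u}_c$ is uniformly bounded because
$f'^2\le2\|f'\|_2\|f''\|_2=o(k)$. The vertical profiles of the $q_j$ also tend to
$f_\infty$ in $H^1$, so that $c_j\to1$. Higher harmonics are damped since
$R_0(nk)\ge(nk)^4$.

We take the limits $L\to0$ and $k\to\infty$ in turn, by the same argument. Each
time the equations have the form
\begin{equation}\label{duh}
U(t)=e^{t\Lambda}U(0)+\int_0^tG\big(t-t',U(t')\big)\,dt' .
\end{equation}
Here $\Lambda\le0$ is self-adjoint, and $G$ is a polynomial in $U$ whose
coefficients are bounded by $Ct^{-7/8}$ for $t\le1$. For each $t>0$ these
coefficients and $e^{t\Lambda}$ approach, in operator norm, those of a limit
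problem in which some components are projected out. The singular Gronwall
inequality \cite{Henry} then gives convergence of the solutions as long as one of
them stays bounded. It is uniform for bounded data and for $t$ in compact subsets
of $(0,\infty)$. The estimates also hold for complex data and parameters and for
$|\arg t|<\pi/4$. By Cauchy's formula all derivatives converge as well.

For $L\to0$ at fixed $k$ we measure time in units of $1/L$ and set
$V=({\bf u},\theta)/L$. Then (\ref{OB}) becomes
$\dot V=L^{-1}{\cal L}V+G_1$, $\dot\zeta=\nabla^2\zeta+G_2$, with quadratic
polynomials $G_{1,2}(V,\zeta)$ that do not contain $L$. The B\'enard operator
${\cal L}$ at $R_0$ is self-adjoint for the norm
$\av{|{\bf u}|^2/\sigma+R_0\theta^2}^{1/2}$. It is nonpositive, with the marginal
mode as kernel. Take $V$ in the domain of $(1-{\cal L})^{7/8}$, which lies in
$H^{7/4}$, and $\zeta\in H^1$. Then $G_1\in L^2$ and $G_2\in H^{-1/4}$, so the
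kernels in (\ref{duh}) are $O(t^{-7/8})$ and $O(t^{-5/8})$. The operator
$e^{t{\cal L}/L}$ tends to the projection onto the marginal mode, and the
self-advection of this mode is orthogonal to it. In the limit
$V=A({\bf u}_c,\theta_c)$ with
\begin{equation}\label{red}
\dot A=mA-s\av{w_c\zeta},\qquad
\dot\zeta+A{\cal T}\zeta=Aw_c+\nabla^2\zeta,\qquad
{\cal T}={\bf u}_c\cdot\nabla .
\end{equation}

For $k\to\infty$ we substitute $A=a/k$ and $\zeta=k^{-4}h(z)+k^{-3}\eta$, where
$\eta=aq_1-k^{-2}\varphi$ has zero lateral mean. Let a bar denote this mean and a
tilde the remainder. Equations (\ref{red}) are then exactly
\begin{equation}\label{sc}
\begin{aligned}
\dot a&=\av{w_c\varphi}/c_2+k^{-2}I,\qquad
\dot h=h_{zz}-a\overline{{\cal T}\eta},\\
\dot\varphi&={\cal M}\varphi+Iq_1+aw_ch_z+ka\widetilde{{\cal T}\eta},
\end{aligned}
\end{equation}
with $I=\pi^2\mu\av{w_c\varphi}-\pi^4\nu a$ and
${\cal M}\varphi=-D\varphi+k^2\av{w_c\varphi}q_1/c_2$. We use the $H^1$ norm for
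$h$ and $|\varphi|_k^2=k^{-2}\av{|\nabla\varphi|^2}\ge\av{\varphi^2}$ for
$\varphi$. The corresponding scalar product of $q_1$ and $\varphi$ is
$\av{w_c\varphi}$, so ${\cal M}$ is a self-adjoint rank-one perturbation of
$-D\le-k^2$. Since ${\cal M}q_2=0$, all its other eigenvalues are at most $-k^2$.
Write $\varphi=yq_2+Q\varphi$ with $Q$ the orthogonal projection off $q_2$, so
that $y=\av{q_1\varphi}/c_3$. From $-{\cal M}\ge0$ and $-{\cal M}\ge D-Ck^2$ we
get $D\le C(k^2-{\cal M})$. The spectral theorem then gives
\[
|Qe^{t{\cal M}}g|_k\le C(k^2t)^{-1/2}e^{-k^2t/2}\|g\|_2 .
\]
Moreover $\|{\cal T}q_1\|_2\le C$ and $\|{\cal T}\varphi\|_2\le Ck|\varphi|_k$.
Thus the forcing of $\varphi$ is $O(k)$ in $L^2$, and the kernel for $Q\varphi$
is $O(t^{-1/2}e^{-k^2t/2})$. As ${\cal T}$ is skew, the last term of (\ref{sc})
contributes only $k^{-1}a\av{\varphi{\cal T}q_1}/c_3\to0$ to $\dot y$. Finally
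$\overline{{\cal T}\eta}\to a(f_\infty^2)'$ in $L^2$. So (\ref{duh}) applies,
with the limit
\[
\dot a=y,\qquad \dot y=\pi^2\mu y-\pi^4\nu a+a\int f_\infty^2h_z\,dz,\qquad
\dot h=h_{zz}-a^2(f_\infty^2)' .
\]

We rescale $t\to t/\pi^2$, $a\to\pi^2(2\nu/3)^{1/2}a$, and expand $h_z$ in the
functions $\sqrt2\sin n\pi(z+\frac12)$. Modes with even $n$ decouple and decay at
the rates $n^2\ge4$. For odd $n$ the coefficient of $f_\infty^2$ is
$\beta_n=8\sqrt2/[\pi n(4-n^2)]$, and we call that of $h_z$
$\frac23\pi^4\nu\beta_nb_n$. The result is an oscillator whose spring is weakened
by past mixing:
\begin{equation}\label{lim}
\ddot a=\mu\dot a-\nu(1-B)a,\qquad \dot b_n=n^2(a^2-b_n),\qquad
B=\sum\kappa_nb_n .
\end{equation}
Sums run over odd $n$, and $\kappa_n=\frac23\beta_n^2$. We need only
\begin{equation}\label{kap}
\sum\kappa_n=\tfrac23\int f_\infty^4dz=1,\qquad
\kappa_1=\frac{256}{27\pi^2}>0.96,\qquad
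\sum\frac{\kappa_nn^2}{|n^2-3|}\le\tfrac32-\kappa_1<0.54 .
\end{equation}
From now on $\|U\|$ is the norm in the scaled variables, and ``the limit'' means
$k\to\infty$ with $L<L_0(k)$ and $L_0$ decreasing fast enough. The time-$t$ maps
of (\ref{lim}) are compact. So uniformly bounded solutions of (\ref{OB}) on the
whole time axis have subsequences that converge in the limit to solutions of
(\ref{lim}), locally uniformly and with their time derivatives. The same holds
for the linearized equations.

The SOC states are $a=\pm1$, $b_n=1$. Apart from the even modes, their
eigenvalues are the zeros of
\[
F(p)=p(p-\mu)-2\nu\sum\frac{\kappa_nn^2}{p+n^2}.
\]
Let $\nu=3/2$ and $0\le\mu\le1$. On ${\rm Re}\,p=-3$ the first term has modulus
at least $9$ and the second less than $1.62$. By Rouch\'e's theorem, and because
of the pole at $-1$, there are three zeros to the right of this line. We have
$F>0$ on $(-3,-1)$ and $F<0$ on $(-1,\mu]$, and $F'>0$ beyond $\mu$. So exactly
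one of them, $\alpha$, is real, and the others are $-\rho\pm i\omega$. From
$F(1.1)\le1.21-3/2.1<0$ we get $\alpha>1.1$. The second divided difference of
$(p+1)F(p)$ at the three zeros vanishes, which means
\[
2\rho=\alpha+1-\mu+\Delta,\qquad
\Delta=3\sum_{n\ge3}\frac{\kappa_nn^2(n^2-1)}{(n^2+\alpha)\,|n^2-\rho+i\omega|^2}.
\]
Since $\rho<3$, we have $0<\Delta<3\cdot0.04\cdot8/36<0.03$. Hence
$\alpha<2\rho<2\alpha$. For all $\mu$ and $\nu>0$, ${\rm Re}\,F<0$ on the
imaginary axis, so there is always exactly one unstable eigenvalue. The states
and these spectral properties persist in (\ref{OB}) close to the limit. This
gives ({\em ii}) once $0<\mu_h<1$ is known.

We turn to the global dynamics of (\ref{lim}) for $0<\nu\le3/2$ and
$\mu\ge-\sqrt\nu$. An {\em orbit} is a solution other than conduction that is
bounded for all real $t$. A {\em connection} is an orbit from $a=-1$ to $a=1$
with a single zero of $a$. On an orbit
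$b_n(t)=n^2\int_0^\infty e^{-n^2t'}a^2(t-t')dt'$, so $a\not\equiv0$ and $B\ge0$.
Five facts are needed.

(a) {\em The zeros of $a$ are simple, and there is at most one if
$\mu^2\ge4\nu$.} This holds because $\chi=e^{-\mu t/2}a$ obeys
\begin{equation}\label{chi}
\ddot\chi=(\nu B+\mu^2/4-\nu)\chi .
\end{equation}

(b) {\em Oscillating periodic orbits and connections have $\mu>0$ and
$a^2<5/2$.} The energy
$E=\frac12\dot a^2+\frac\nu2(1-B)a^2+\frac\nu4\sum\kappa_nb_n^2$ is the same in
both SOC states and obeys
\begin{equation}\label{en}
\dot E=\mu\dot a^2-\frac\nu2\sum\kappa_n\dot b_n^2/n^2 .
\end{equation}
Thus $\mu>0$. If $a_m=\sup|a|>1$ it is attained, say with $a(0)=a_m$, and
$\ddot a(0)\le0$ gives $B(0)\le1$. While $a\ge0$ we have
$\ddot a-\mu\dot a\ge-\frac32a_m$. Backward integration yields
$a(-t)\ge a_m(1-t^2/t_0^2)$ for $0\le t\le t_0=2/\sqrt3$. By Jensen's inequality
\[
1\ge\kappa_1a_m^2\int_0^{t_0}e^{-t}(1-t^2/t_0^2)^2dt
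\ge\kappa_1a_m^2\,\frac{8t_0}{15}\,e^{-5t_0/16}>0.41\,a_m^2 .
\]

(c) {\em No orbit has $a>0$ and $B\le1/2$ for all large $t$.} Otherwise
$r=\dot a/a$ obeys $\dot r\le-r^2+\mu r-\nu/2$. For $r$ below some $r_0>0$ the
right side is at most $-(1+r^2)/C$, so that $r$ would reach $-\infty$ in finite
time. Hence $r\ge r_0$, and $a$ is unbounded.

(d) {\em Let an orbit stay at a positive distance from conduction. If $a>0$ on a
half-line, the orbit tends to the SOC state along it. If $a>0$ for all $t$, it is
the SOC state.} For $a>0$ define
\begin{equation}\label{H}
H=\dot a\Big(a-\frac1a\Big)-\mu\Big(\frac{a^2}2-\ln a\Big)
 -\frac\nu2\sum\frac{\kappa_n}{n^2}(b_n-1)^2 .
\end{equation}
In its derivative the terms with $\mu$ cancel, as do the terms
$\pm\nu(B-1)(a^2-1)$. What remains is
\[
\dot H=\dot a^2(1+a^{-2})+\nu\sum\kappa_n(b_n-1)^2\ge0 .
\]
Limits of time shifts along the half-line are orbits with $a\ge0$, hence with
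$a>0$ by (a). So $H$ is bounded at the far end of the half-line and constant on
these limits, which forces $a=b_n=1$. If this happens at both ends, $H$ is
constant throughout.

(e) {\em A connection has $\mu<1$ and $\mu^2<4\nu$.} It leaves $a=-1$ along the
one-dimensional unstable manifold. On the side $a<-1$ we have $B>1$, and $a$
decreases forever. On the other side $B<1$ and $\ddot a>\mu\dot a>0$ up to the
zero, which we put at $t=0$. Thus $\dot a(0)\ge\mu$. If $\mu^2\ge4\nu$,
Eq.~(\ref{chi}) gives $\chi\ge\mu t$, and $a$ is unbounded. If $\mu\ge1$ it gives
$\ddot\chi\ge-\frac54\chi$, whence $\chi\ge2/\sqrt5$ at $t=\pi/\sqrt5$. There
$a^2\ge\frac45e^{\pi/\sqrt5}>3$, contrary to (b).

These facts confine the SWs of the full equations. Orbits with $a^2\le5/2$ and
$-1\le\mu\le3$ have norms below a constant, which we call $K-1$. Let $\nu=3/2$
and $-1\le\mu\le3$. Call a nonzero solution of (\ref{OB}) {\em admissible} if
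$\|U(t)\|\le K$ for all real $t$ and one of the following holds. Either
$U(t+T)=SU(t)$ with $a\ge0$ on $[0,T]$, or $U$ runs from $U_-$ to $U_+$ with
$ta(t)\ge0$. In the second case we put $T=\infty$. Close to the limit all
admissible solutions have two properties.

(A) {\em They obey $-1<\mu<3$ and $\sup\|U\|<K$, and $T$ is bounded below. The
zeros of $a$ are simple and lie only at the multiples of $T$. If $T=\infty$, then
$\mu_1\le\mu\le1-\mu_1$ for a fixed $\mu_1>0$.}

(B) {\em For a fixed $T_0$ and $T_0\le\pm t\le T-T_0$, the state $U(t)$ lies in a
prescribed small neighborhood of $U_\pm$.}

To see this, take any sequence of admissible solutions along which the limit is
approached, and pass to subsequences. Suppose first that $\sup\|U\|\to0$. The
normalized solutions, centered at their maxima, converge to a nonzero bounded
solution of (\ref{lim}) linearized about conduction. Then $\mu\to0$ and $a$
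becomes sinusoidal. Otherwise some time shift converges to an orbit, and $T$ is
bounded below by (a). If $T$ stays bounded, this orbit is periodic, and (a) and
(b) give $0<\mu<\sqrt6$ and a norm below $K-1$.

It remains to consider $T\to\infty$. Every orbit obtained from time shifts then
has at most one zero, because its zeros are sign changes. If
$\inf_t\|U\|\to0$, shift to the last entry into a small fixed ball around
conduction before the near approach. The resulting orbit stays in the ball for
$t\ge0$, contrary to (c). So (d) applies. The limit around $t=0$ is a connection,
to which (b) and (e) apply, and the limit at times with $t\to\infty$ and
$T-t\to\infty$ is $U_+$. Negative times are analogous. Thus no sequence can
violate (A) or (B).

Now fix $k$ and $L$. In (\ref{lim}) conduction has the eigenvalues $-n^2$ and the
roots of $p^2-\mu p+\nu$. So (\ref{OB}) has exactly one Hopf point in our
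interval, near $\mu=0$. For small oscillations of amplitude $a_m$,
Eq.~(\ref{en}) makes $\mu/a_m^2$ tend to a positive constant. The cubic Hopf
coefficient converges in the limit, so the bifurcation is forward in (\ref{OB})
too, and the small SWs are linearly stable. They have the MTS since $S=-1$ on the
critical modes, and they are admissible.

By (A), admissible SWs are the fixed points of a locally compact map, defined on
an open set of pairs $(U,\mu)$ with $a=0$: follow the flow to the next zero of
$a$ and apply $S$. Let ${\cal C}$ be the connected component of the small SWs.
Removing one of these cuts off the arc that leads back to conduction. By
Leray-Schauder continuation \cite{LS} the rest has no compact closure in this
open set. By (A) it must then contain a sequence with $T\to\infty$, or one with
bounded $T$ and vanishing amplitude. The latter would converge to the Hopf point,
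with the Hopf period. It would thus lie on the arc just cut off, by the
uniqueness in Hopf's theorem. So $T$ is unbounded on ${\cal C}$. By (B), a limit
of SWs with $T\to\infty$ stays near $U_\pm$ for $\pm t\ge T_0$ and hence tends to
these hyperbolic states. It is an admissible connection, and with its image under
$S$ it forms the cycle. This proves ({\em i}) and ({\em ii}).

In infinitely many dimensions a connection could miss the spiraling directions.
To exclude this, put $\|W\|_*=\sup_te^{3t}\|W(t)\|$. We claim that close to the
limit the following holds.

(N) {\em The equations linearized about an admissible connection have no nonzero
solution with $\|W\|_*<\infty$.}

Otherwise we shift time to where the supremum is nearly attained, normalize, and
pass to the limit. This gives a nonzero solution of the same kind for
(\ref{lim}), linearized about an orbit with $a^2\le5/2$, $|B-1|\le3/2$, and
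$\mu>0$. Any scalar function $g$ with $\|g\|_*<\infty$ satisfies
$|c+3|\,\|g\|_*\le\|\dot g-cg\|_*$ for real $c$. Apply this with $c=0$, $\mu$,
and $-n^2$ to
\[
\delta\ddot a-\mu\,\delta\dot a=\tfrac32[(B-1)\delta a+a\,\delta B],\qquad
\delta\dot b_n+n^2\delta b_n=2n^2a\,\delta a .
\]
With (\ref{kap}) we obtain
$9\|\delta a\|_*\le\frac32(\frac32+5\cdot0.54)\|\delta a\|_*=6.3\|\delta a\|_*$.
So $\delta a$ vanishes, and with it all other components. This proves (N).

We can now construct Shilnikov's return map \cite{Shil} for the full equations,
whose semiflow is analytic \cite{Henry}. Let $\epsilon=\mu-\mu_h$. Near $U_+$ we
choose analytic coordinates $(\xi,v)$ in which the stable manifold is $\xi=0$ and
the unstable manifold is $v=0$. The flow on the latter is made linear, and the
cycle leaves along $\xi>0$. The time-one map is
\begin{equation}\label{loc}
\xi\mapsto[e^\alpha+O(\|v\|+|\epsilon|)]\,\xi,\qquad
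v\mapsto[{\cal B}+O(|\xi|+\|v\|+|\epsilon|)]\,v,
\end{equation}
with $\|{\cal B}\|=e^{-\rho}$ in a suitable norm. Let $\Sigma$ be a hyperplane
parallel to the $\xi$ axis that cuts the incoming connection transversally near
$U_+$. A point $(e^{-\alpha\tau},v)$ of $\Sigma$ passes $U_+$, follows the
outgoing connection, and is brought back by $S$ to a point
$(\xi',v')\in\Sigma$. The unstable manifold itself arrives at
$(d(\epsilon),v_*(\epsilon))$, where $d(0)=0$. We claim that
\begin{equation}\label{ret}
\xi'=d(\epsilon)+e^{-\rho\tau}[\Gamma\cos(\omega\tau-\vartheta)+o(1)],\qquad
v'=v_*(\epsilon)+O(e^{-\rho\tau}),\qquad\Gamma\ne0,
\end{equation}
as ${\rm Re}\,\tau\to\infty$ and $v\to v_*(0)$ with $|\epsilon|\le|\tau|^{-2}$.
This holds also for complex arguments with small ${\rm Im}\,\tau$, and both
corrections remain $O(e^{-\rho\tau})$ for $v$ in a fixed ball. So (\ref{ret}) may
be differentiated. For arbitrary small $\epsilon$ they are $O(e^{-\rho\tau/2})$.

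Indeed, iterate (\ref{loc}) $N=\lfloor{\rm Re}\,\tau\rfloor-N_0$ times, with
$N_0$ large and fixed. The iterates $v_j$ decay geometrically and the $\xi_j$
grow geometrically, so the $O$-terms have a bounded sum for
$|\epsilon|\le|\tau|^{-2}$. This gives $v_j=O(e^{-\rho j})$ and
$\xi_j=O(e^{\alpha(j-\tau)})$; for larger $\epsilon$ the rates change by
$O(\epsilon)$. Dropping the $O$-terms for $J<j<N-J$ changes $\xi_N$ and
$e^{\rho N}v_N$ arbitrarily little when $J$ and $N$ are large. For fixed $J$ the
first $J$ factors tend to those of the incoming connection, and the last $J$ to
those of the outgoing one.

Let $p_s=-\rho+i\omega$ have the eigenvector ${\bf e}$, and let the incoming
connection approach $U_+$ like ${\rm Re}(c_+e^{p_st}{\bf e})$. Let $Z(t)$ solve
the equations linearized about the outgoing connection, with
$Z\sim e^{p_st}{\bf e}$ for $t\to-\infty$. By the above, and with a suitable time
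origin, $v_N$ is the $v$-component of ${\rm Re}[c_+e^{p_s\tau}Z(N-\tau)]$ up to
$o(e^{-\rho\tau})$. (For complex $\tau$ this expression is continued
analytically.) The rest of the passage takes a bounded time. It is insensitive to
shifts along the flow, and $Z$ changes $\xi'$ to first order by a constant $c_-$.
This is (\ref{ret}) with $\Gamma=|c_+c_-|$.

Both factors are nonzero by (N). The remaining spectrum lies in
${\rm Re}\,p<-3$. So a linearized solution that is bounded for $t\to\infty$ is
$O(e^{-3t})$ there if its coefficient of $e^{p_st}$ vanishes, which imposes two
real conditions. If $c_+=0$, the time derivative of the connection violates (N).
If $c_-=0$, the time derivative of the outgoing connection, ${\rm Re}\,Z$, and
${\rm Im}\,Z$ are three independent solutions that are bounded for $t\to\infty$.
They are $O(e^{-\rho t})$ for $t\to-\infty$, with $\rho<3$. A combination of them
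meets the two conditions and violates (N).

The splitting $d$ does not vanish identically. If it did, admissible connections
would exist on a parameter interval. By (B) they would converge to one at its end
point. The analytic splitting function of that connection would have
accumulating zeros, so by (A) the interval would extend further. It would thus
reach $\mu=1$, contrary to (A). Hence $d=d_0\epsilon^\gamma+\dots$ with
$d_0\ne0$ and an integer $\gamma\ge1$.

Fixed points of the return map are admissible SWs. For large $\tau$ they have
exponentially small $\epsilon$, and since $\alpha>\rho$ they obey
\begin{equation}\label{fix}
d(\epsilon)=-e^{-\rho\tau}[\Gamma\cos(\omega\tau-\vartheta)+o(1)] .
\end{equation}
For large $\tau_1$, those with $\tau>\tau_1$ form an open subset of the
admissible SWs whose boundary lies in $\tau=\tau_1$. The connected set ${\cal C}$
meets both this subset and its complement. It therefore contains a fixed point
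for every large $\tau$. Both signs occur in (\ref{fix}), so $\gamma$ is odd. Away
from the zeros of the cosine, $v$ and $\epsilon$ are then unique continuous
functions of $\tau$. All these fixed points thus belong to ${\cal C}$.

The windows lie at the turning points of this winding branch, where we use the
rescaling familiar from homoclinic tangencies \cite{PT}. Let $\tau_n$ be the
successive extrema of $e^{-\rho\tau}\cos(\omega\tau-\vartheta)$. They are
nondegenerate and spaced by $\pi/\omega$. By the implicit function theorem the
equations $\partial_\tau\xi'=0$, $v'=v$ have a solution $(\hat\tau,\hat v)$,
analytic in $\epsilon$, with $\hat\tau=\tau_n+o(1)$. Evaluating $\xi'$ there, put
\[
\ell=\frac{2\alpha e^{-\alpha\hat\tau}}{\partial_\tau^2\xi'},\qquad
\ell_1=e^{-(3\alpha/2-\rho)\tau_n},\qquad
P=\frac{e^{-\alpha\hat\tau}-\xi'}{\alpha\ell e^{-\alpha\hat\tau}} .
\]
The length $\ell$ is of order $e^{-(\alpha-\rho)\tau_n}$. The inequalities in
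({\em ii}) say precisely that $\ell\to0$ and
$e^{-\rho\tau_n}|\ell|\ll\ell_1\ll\ell^2$. With $\tau=\hat\tau+\ell X$,
$v=\hat v+\ell_1Y$, and $\xi'=e^{-\alpha\tau'}$, Taylor expansion of the return
map yields
\begin{equation}\label{quad}
X'=P-X^2+O(|\ell|+\ell_1/\ell^2),\qquad
Y'=O\big(e^{-\rho\tau_n}|\ell|/\ell_1\big).
\end{equation}
The errors tend to zero on bounded complex sets, and so do their derivatives.

The parameter $P$ does sweep through the required range. Put
$\epsilon=e^{-\rho\tau_n/\gamma}\tilde\epsilon$. Along even or odd $n$, the
numerator of $P$ times $e^{\rho\tau_n}$ converges to
$-d_0\tilde\epsilon^\gamma\pm\Gamma'$ with $\Gamma'\ne0$, uniformly for bounded
complex $\tilde\epsilon$. The sign alternates with $n$. The denominator is
constant up to a factor $1+o(1)$ and is smaller than $e^{-\rho\tau_n}$ by a
factor of order $\ell^2$. So $P$ has a simple real zero $\epsilon_n$ and is
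asymptotically linear in $\epsilon$ on the window $|P|\le4$. The windows obey
$\epsilon_{n+1}/\epsilon_n\to-e^{-\pi\rho/(\gamma\omega)}$.

The quadratic family has a saddle-node at $P=-1/4$ and supercritical doublings at
$P=3/4,\,5/4,\dots$, with attracting cycles in between. These bifurcations are
nondegenerate, so any finite number of them persists in (\ref{quad}) for large
$n$. So does the attracting 3-cycle at $P=1.76$. The return map covers only half
an oscillation. Its 2-cycle therefore describes two SWs with unequal half periods
that are exchanged by $S$. Thus the MTS breaks at $P\simeq3/4$, and the period
first doubles at $P\simeq5/4$. The ratios of successive doubling intervals tend
for $n\to\infty$ to those of the quadratic family, which in turn converge to
Feigenbaum's constant $4.669\dots$ \cite{Feig}.

Finally let $P=3$ and choose any two-sided sequence of signs. The orbit equations
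$X_j=\pm[3-X_{j+1}+o(1)]^{1/2}$, $Y_{j+1}=o(1)$ define a contraction on sequences
with $|X_j|\le2.4$ and $\|Y_j\|\le1$. Each sign sequence is thus realized by
exactly one such solution. This is the horseshoe, and ({\em iii}) is proved.

For ({\em iv}) note that by (\ref{par}) a line of constant $\psi$ is straight in
the $(\mu,\nu)$ plane. It has slope $d\mu/d\nu=O(L)$, and $R$ is an affine
parameter on it, from which we now measure $\epsilon$. The argument for (A) and
(B) works uniformly for $\mu_1^2/32\le\nu\le3/2$ and $\mu_1/2\le\mu\le1$. If $d$
vanished identically on the line, the connection would continue as before down to
$\nu=\mu_1^2/32$. There $\mu^2\ge8\nu$, which (e) excludes close to the limit. So
$d$ again has a zero of finite order, and the windows exist for at least every
second $n$. This completes the proof.

The theorem has a limited range. It gives no numerical bounds on $k$ and $L_0$
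and does not cover the values $k=\pi$, $L=0.01$, $\psi\le-0.03$ of
Ref.~\cite{MJL}, where the onset is backward \cite{box}. Along ${\cal C}$ the
separation ratio changes with $R$, by a relative amount $O(k^{-2})$. We have not
shown that a single window holds the entire infinite cascade, or that the chaotic
sets attract.

To summarize, for narrow rolls and slow concentration diffusion the heteroclinic
orbits between the unstable SOC states do organize the SWs. The branch that
starts at onset reaches them, because the function (\ref{H}) drives any bounded
flow that postpones its reversal towards an SOC state. The spiraling approach to
this state makes the sequence of saddle-node, MTS breaking, period doubling, and
chaos recur infinitely often.

\begin{thebibliography}{99}
\bibitem{MJL} P.~Matura, D.~Jung, and M.~L\"ucke, Phys. Rev. Lett. {\bf 92},
254501 (2004); arXiv:nlin/0403014.
\bibitem{JML} D.~Jung, P.~Matura, and M.~L\"ucke, Eur. Phys. J. E {\bf 15}, 293
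(2004); arXiv:nlin/0505014.
\bibitem{KP} E.~Knobloch and M.~R.~E.~Proctor, J. Fluid Mech. {\bf 108}, 291
(1981).
\bibitem{KMTW} E.~Knobloch, D.~R.~Moore, J.~Toomre, and N.~O.~Weiss, J. Fluid
Mech. {\bf 166}, 409 (1986).
\bibitem{narrow} M.~R.~E.~Proctor and N.~O.~Weiss, Nonlinearity {\bf 3}, 619
(1990); A.~M.~Rucklidge, J. Fluid Mech. {\bf 237}, 209 (1992); E.~Knobloch,
M.~R.~E.~Proctor, and N.~O.~Weiss, {\em ibid.} {\bf 239}, 273 (1992). Keeping
only $n=1$ in Eq.~(\ref{lim}) gives a third-order model of their type.
\bibitem{proofs} M.~Cadiot, arXiv:2612.09214. See also I.~Ovsyannikov, D.~Turaev,
and S.~Zelik, arXiv:1410.0825, for Shilnikov chaos in a Ginzburg-Landau equation,
and S.~Vakulenko, arXiv:1901.01254, for Boussinesq flows with specially chosen
sources.
\bibitem{Henry} D.~Henry, {\em Geometric Theory of Semilinear Parabolic
Equations} (Springer, Berlin, 1981). We use this book also for analytic
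dependence, local invariant manifolds, and exponential dichotomies.
\bibitem{LS} H.~Kielh\"ofer, {\em Bifurcation Theory}, 2nd ed. (Springer, New
York, 2012), Sec.~II.6. The statement used is the following. Let a nondegenerate
fixed point of a one-parameter family of locally compact maps divide its
connected component of fixed points into two parts. Then neither part has compact
closure in the domain of the family. Otherwise that part could be isolated, and
the index $\pm1$ of the point would contradict the homotopy invariance of the
degree.
\bibitem{Shil} The local picture near a given cycle is classical for ordinary
differential equations: L.~P.~Shilnikov, Sov. Math. Dokl. {\bf 6}, 163 (1965);
P.~Glendinning and C.~Sparrow, J. Stat. Phys. {\bf 35}, 645 (1984);
P.~Glendinning, Phys. Lett. A {\bf 103}, 163 (1984), for the symmetric case;
I.~M.~Ovsyannikov and L.~P.~Shilnikov, Math. USSR Sb. {\bf 58}, 557 (1987), for
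stable orbits when $\rho>\alpha/2$.
\bibitem{PT} J.~Palis and F.~Takens, {\em Hyperbolicity and Sensitive Chaotic
Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{Feig} M.~J.~Feigenbaum, J. Stat. Phys. {\bf 19}, 25 (1978);
O.~E.~Lanford III, Bull. Am. Math. Soc. {\bf 6}, 427 (1982); M.~Lyubich, Ann.
Math. {\bf 149}, 319 (1999).
\bibitem{box} If $k$ is a multiple of $\pi$, our solutions also have the lateral
period $2$ used in Ref.~\cite{MJL}. They exist in that cell, but the stability
statements do not carry over to it.
\end{thebibliography}
\end{document}
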